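\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defin}[theorem]{Definition}

\renewcommand{\epsilon}{\varepsilon}
\def\R{\mathcal{R}}
\def\D{\mathcal{D}}
\def\disk{\mathbb{D}}

\begin{document}
\title[Linear response on average]{Linear response on average in the quadratic family.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linear response fails in the quadratic family. We show that averaging over the parameter restores it, for analytic perturbations in any direction. After discarding a set of hybrid classes of arbitrarily small Lebesgue measure, the averaged physical measure depends real-analytically on the perturbation, and its derivative is the value at $1$ of an averaged susceptibility function. When nothing is discarded, the $k$-th derivative of the average at time $n$ is $O(n^{k/2})$. This establishes a prediction of Wormell and Gottwald outside a set of small measure, and in full for times polynomial in the inverse of the perturbation.
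\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the \emph{quadratic family} $f_t(x)=t-x^2$, $t\in[1,2]$, acting on $I_t=[-\beta_t,\beta_t]$ with $\beta_t=\frac{1+\sqrt{1+4t}}{2}$, and with its perturbations
\begin{equation}\label{def:family}
f_{t,\epsilon}(x):=t-x^2+\epsilon X(t,x).
\end{equation}
Here $X$ is holomorphic on $\{|t|<5,\ |x|<5\}$ and real at real points. We write $c_{k,t}=f_t^k(0)$, and $I_{t,\epsilon}$ for the continuation of $I_t$, whose endpoints are a fixed point of $f_{t,\epsilon}$ and its other preimage.

By a theorem of Lyubich \cite{Ly02}, almost every $t$ is either \emph{regular} (there is an attracting cycle) or \emph{stochastic} (there is an absolutely continuous invariant probability). In both cases $f_t$ has a unique physical measure $\mu_t$. Avila and Moreira \cite{AM1,AM2} proved that almost every stochastic parameter satisfies the Collet--Eckmann condition and Tsujii's weak regularity condition:
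\begin{gather}
\liminf_{n\to\infty}\frac1n\log|Df_t^n(c_{1,t})|>0,\tag{CE}\label{CE}\\
\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n\sum_{1\le k\le n,\ |c_{k,t}|<\delta}\log\frac1{|c_{k,t}|}=0.\tag{WR}\label{WR}
\end{gather}

The \emph{linear response} problem asks whether $R_\phi(t,\epsilon)=\int\phi\,d\mu_{t,\epsilon}$ is differentiable, $\mu_{t,\epsilon}$ being the physical measure of $f_{t,\epsilon}$. Baladi and Smania \cite{BS12} showed that it is along a topological class of slowly recurrent maps. Across classes the situation is much worse. Thunberg \cite{Thun} found that $t\mapsto\mu_t$ is not continuous on any set of full measure. Baladi, Benedicks and Schnellmann \cite{BBS} obtained H\"older bounds of any exponent $\eta<1/2$ on large sets of parameters, and showed that increments of size $|t-t_0|^{1/2}$ occur at Misiurewicz--Thurston parameters, even though Ruelle's susceptibility function has a finite value at $1$ there \cite{Ru05,JR}. This led to the fractional susceptibility functions of \cite{BS20}. Sedro \cite{Sed} proved that their response, frozen and semifreddo versions are holomorphic beyond the unit disk at mixing Misiurewicz parameters, below the threshold $\eta=1/2$.

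One then wants to understand why linear response is so often observed in practice. Wormell and Gottwald \cite{WG18,WG19} proposed that the obstruction disappears in a \emph{population} of maps whose parameters are spread according to a smooth density. For constant $X$ this is clear, because the average is a convolution. For general $X$ they gave numerical evidence, together with a heuristic argument which follows each map along its conjugacy class. The difficulty is that the change of parameter used in this argument is not absolutely continuous in general \cite{AM2}, so that there is no Jacobian to differentiate. We know of no earlier proof of linear response for such a population of smooth unimodal maps.
\smallskip

Let us define the objects we study. For small $\epsilon$ and $a\in[1,2]$, there is a unique parameter $H_\epsilon(a)$ such that $f_{H_\epsilon(a),\epsilon}$ is hybrid equivalent to $f_a$ (Proposition \ref{prop:motion}). For compact $\Omega\subset[1,2]$, we put $\Omega_\epsilon=H_\epsilon(\Omega)$. Fix an observable $\phi$, of class $C^\infty$ near $[-2,2]$, and a weight $w(t,x,\epsilon)$, of class $C^\infty$ near $\{(t,x,0):t\in[1,2],\ x\in I_t\}$. The weight is the joint density of the parameter and of the initial condition. We consider:
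\begin{itemize}
\item The \emph{averaged response at time $n$}:
\begin{equation}\label{def:Rn}
\R^\Omega_n(\epsilon):=\int_{\Omega_\epsilon}G_n(t,\epsilon)\,dt,\qquad G_n(t,\epsilon):=\int_{I_{t,\epsilon}}(\phi\circ f^n_{t,\epsilon})\,w\,dx.
\end{equation}
\item The \emph{averaged response}:
\begin{equation}\label{def:R}
\R^\Omega(\epsilon):=\int_{\Omega_\epsilon}R_\phi(t,\epsilon)\,\bar w(t,\epsilon)\,dt,\qquad \bar w(t,\epsilon):=\int_{I_{t,\epsilon}}w\,dx.
\end{equation}
Any prescribed density $\bar w(t)$ is obtained from $w=\bar w(t)/|I_{t,\epsilon}|$.
\item The \emph{averaged susceptibility function}:
\begin{equation}\label{def:Psi}
\Psi^\Omega(z):=(1-z)\sum_{n=0}^\infty z^n\,(\R^\Omega_n)'(0).
\end{equation}
For one map started from its invariant density, the same expression gives $z$ times Ruelle's susceptibility function.
\end{itemize}

Our main result, Theorem \ref{thm:main}, provides sets $\Omega$ of measure arbitrarily close to $1$, independent of $X$, $\phi$ and $w$, for which $\R^\Omega$ is $C^\infty$, and real-analytic when $\phi$ and $w$ are. Moreover $\Psi^\Omega$ continues holomorphically through $z=1$, where it equals $(\R^\Omega)'(0)$. In particular, averaging removes the threshold $1/2$ altogether.

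In Theorem \ref{thm:finite} we allow $\Omega=[1,2]$, so that every periodic window and every exceptional parameter is included. We prove that the $k$-th derivative of $\R^\Omega_n$ is $O(n^{k/2})$. The linear approximation thus has an error $O(n\epsilon^2)$, and $\Psi^{[1,2]}$ is holomorphic in the unit disk. For a single chaotic map, the corresponding derivatives can grow exponentially with $n$.

The idea is to replace the missing Jacobian by a quadratic estimate. For complex $\epsilon$, the variation of $H_\epsilon$ and of the conjugacies at scale $2^{-i}$ grows no faster than $\exp(Ci(\operatorname{Im}\epsilon)^2)$. This slow growth is then played against exponential convergence for real $\epsilon$.

\begin{remark}\label{rem:scope}
We do not prove that $\R^{[1,2]}$ is differentiable. As in the results of \cite{BBS} on individual maps, our statement at infinite time requires removing a set of small measure. Remark \ref{rem:rate} gives a convergence estimate that would suffice to remove nothing.
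\end{remark}

\section{Preliminaries}

We collect here the known results that we need. Lebesgue measure is denoted by $|\cdot|$. Constants $C>0$ and $\theta\in(0,1)$ may change from line to line.

\begin{defin}
A \emph{real holomorphic motion} of a compact interval $I$ is a family of injections $h_\epsilon:I\to\mathbb C$, $\epsilon\in\disk(0,r_0)$, such that $h_0$ is the identity and, for each $x$, the function $\epsilon\mapsto h_\epsilon(x)$ is holomorphic and real for real $\epsilon$.
\end{defin}

By the $\lambda$-lemma $h_\epsilon$ is continuous, so for real $\epsilon$ it is an increasing homeomorphism onto an interval. The next statement belongs to the theory of Douady and Hubbard \cite[Chapters I, II, IV]{DH}; see also \cite[\S4]{Ly99}.

\begin{proposition}\label{prop:motion}
There are $r_0>0$ and real holomorphic motions $H_\epsilon$ of $[1,2]$ and $h_{a,\epsilon}$ of $I_a$ ($a\in[1,2]$), defined for $|\epsilon|<r_0$ and bounded by $5$, such that $f_{H_\epsilon(a),\epsilon}$ is hybrid equivalent to $f_a$ and
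\[h_{a,\epsilon}\circ f_a=f_{H_\epsilon(a),\epsilon}\circ h_{a,\epsilon}\quad\text{on }I_a.\]
For real $\epsilon$, $h_{a,\epsilon}(I_a)=I_{H_\epsilon(a),\epsilon}$.
\end{proposition}

We recall why. For small complex $\epsilon$ and $|t|<4$, the map $f_{t,\epsilon}$ is quadratic-like over $\disk(0,5)$, and the family in $t$ is Mandelbrot-like with winding number one. Straightening is therefore a homeomorphism from its connectedness locus onto that of $(f_t)$. The fibres of straightening in the variables $(t,\epsilon)$ are analytic sets, hence graphs of holomorphic functions $\epsilon\mapsto H_\epsilon(a)$. The map $h_{a,\epsilon}$ is the restriction of the hybrid conjugacy, which is unique on the filled Julia set. It depends holomorphically on $\epsilon$ on the Julia set because repelling cycles do, and in the interior because normalized Koenigs, B\"ottcher or Fatou coordinates do. Uniqueness gives reality.

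By the Schwarz lemma, all these motions are within $C|\epsilon|$ of the identity. For small real $\epsilon$, the map $f_{t,\epsilon}$ has a single critical point and negative Schwarzian derivative on $[-3,3]$.

\begin{theorem}\label{thm:known}
Almost every $t\in[1,2]$ is regular or satisfies \eqref{CE} and \eqref{WR}. If $t_0\in(1,2)$ satisfies \eqref{CE} and \eqref{WR}, there are $\chi>0$ and $C_0\in(0,1)$ such that:
\begin{enumerate}
\item[(a)] $\sum_{k\ge0}1/Df_{t_0}^k(c_{1,t_0})\neq0$.
\item[(b)] $\int\log|Df_{t_0}|\,d\nu>\chi$ for each $f_{t_0}$-invariant probability $\nu$ on $I_{t_0}$.
\item[(c)] For each small $\delta>0$, the following holds for $t$ in a neighbourhood of $t_0$. If $x\in I_t$, $|f_t^j(x)|\ge\delta$ for $0\le j<n$, and $|f_t^n(x)|<\delta$, then $|Df_t^n(x)|\ge C_0e^{\chi n}$.
\end{enumerate}
\end{theorem}

The first assertion is in \cite{Ly02,AM1,AM2} (see also \cite[Remark 2.3]{BS12}). For (a) see \cite{Ts00,Lev}, for (b) see \cite{NS,BK}, and for (c) see \cite[Lemma 5.1]{Ts93} or \cite[Proposition 2.1]{BBS}. Note that $\chi$ and $C_0$ do not depend on $\delta$.

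\begin{defin}
A compact set $\Omega\subset[1,2]$ is \emph{tame} if there are $C,\gamma>0$ such that $|\{t:0<\operatorname{dist}(t,\Omega)\le r\}|\le Cr^\gamma$ for all $r\in(0,1)$.
\end{defin}

Intervals are tame, and so are finite unions of tame sets.

We write $\|\cdot\|_k$ for the $C^k$ norm on an interval $[-\epsilon_0,\epsilon_0]$, and use the interpolation inequality
\begin{equation}\label{eq:interp}
\|g\|_k\le C_{m}\|g\|_0^{1-k/m}\|g\|_m^{k/m},\qquad 0\le k\le m.
\end{equation}

Finally, to deal with maps that are not mixing, we use the \emph{Euler means} $\tilde b_n=2^{-n}\sum_{k=0}^n\binom nk b_k$ of a sequence $(b_n)$.

\begin{lemma}\label{lem:euler}
Let $(b_n)$ grow at most polynomially, and put $B(z)=(1-z)\sum b_nz^n$.
\begin{enumerate}
\item[(a)] If $|b_n|\le M$ and $B$ extends holomorphically to $\disk(1,r)$ with $|B|\le M$ there, then $|\tilde b_n-B(1)|\le CM\theta^n$, where $C$ and $\theta$ depend only on $r$.
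\item[(b)] If $\tilde b_n\to b$ exponentially fast, then $B$ extends holomorphically to a neighbourhood of $1$, and $B(1)=b$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|s|<1$ we have $(1-s)\sum\tilde b_ns^n=B(s/(2-s))$, which gives (b). The map $s\mapsto s/(2-s)$ sends the closed unit disk onto the disk with diameter $[-1/3,1]$. So it sends a slightly larger disk into $\disk(0,1-r')\cup\disk(1,r)$ for some $r'>0$. In case (a), $|B|\le CM$ on this set, and Cauchy's estimate for the coefficients $\tilde b_n-\tilde b_{n-1}$ concludes.
\end{proof}

\section{The averaged response at finite times}

The aim of this section is the following estimate, in which no assumption is made on the dynamics.

\begin{theorem}\label{thm:finite}
Let $\Omega$ be tame, for instance $\Omega=[1,2]$. There is $\epsilon_0>0$ such that all the functions $\R_n^\Omega$ are $C^\infty$ on $[-\epsilon_0,\epsilon_0]$, and
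\[\|\R^\Omega_n\|_k\le C_k(n+1)^{k/2}\qquad(n,k\ge0).\]
In particular, $\Psi^\Omega$ is holomorphic in the unit disk.
\end{theorem}

If $\Omega=[1,2]$ and $w$ vanishes for $t$ near $1$ and $2$, then for small $\epsilon$ the integral in \eqref{def:Rn} is simply taken over $t\in[1,2]$.

Let $\D_i(I)$ be the partition of an interval $I$ into $2^i$ equal closed \emph{cells}. Given a motion $h_\epsilon$ of $I$ and a cell $Q=[u,v]$, set $m_Q(\epsilon)=h_\epsilon(v)-h_\epsilon(u)$. Our first lemma is an elementary relative of the quadratic bounds on the dimension of quasicircles \cite{BP,Smi}.

\begin{lemma}\label{lem:variation}
There are $r_1,C>0$ such that, for each motion in Proposition \ref{prop:motion}, each $i\ge1$ and $|\epsilon|\le r_1$,
\begin{gather}
|m_Q(\epsilon)|\le C(1+C|\epsilon|)^i|Q|\qquad(Q\in\D_i),\label{eq:cell}\\
\sum_{Q\in\D_i}|m_Q(\epsilon)|\le C\exp\big(Ci(\operatorname{Im}\epsilon)^2\big).\label{eq:variation}
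\end{gather}
For real $|\epsilon|\le r_1/2$, we also have $\sum_{Q\in\D_i}|m_Q^{(k)}(\epsilon)|\le C_ki^{k/2}$.
\end{lemma}

\begin{proof}
Let $Q'$ be a half of a cell $Q$, and $p=m_{Q'}/m_Q$. The other half gives the ratio $1-p$. By injectivity, $p$ is holomorphic on $\disk(0,r_0)$ and omits $0$ and $1$. Also $p(0)=1/2$. By Schottky's theorem, $|p'|\le C$ on $\disk(0,r_0/4)$, with $C$ depending only on $r_0$. Since $p$ is real on the real axis, we get
\[|p-1/2|\le C|\epsilon|,\qquad|\operatorname{Im}p|\le C|\operatorname{Im}\epsilon|.\]
Multiplying the first bound along $i$ generations gives \eqref{eq:cell}.

Choose $r_1$ so that $|p-1/2|\le1/4$ for $|\epsilon|\le r_1$. Then $|p|\le\operatorname{Re}p+2(\operatorname{Im}p)^2$, and the same holds for $1-p$. Hence
\[|p|+|1-p|\le1+C(\operatorname{Im}\epsilon)^2,\]
and \eqref{eq:variation} follows by induction on $i$. For the last claim, apply Cauchy's formula to each $m_Q$ on the circle of centre $\epsilon$ and radius $r_1/(2\sqrt i)$, and sum using \eqref{eq:variation}.
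\end{proof}

We take $\epsilon_0$ so small that $1+C\epsilon_0\le3/2$ in \eqref{eq:cell}. For real $|\epsilon|\le\epsilon_0$, the image of a cell of $\D_i$ then has length at most $C(3/4)^i$. For any union $E$ of such cells,
\begin{equation}\label{eq:image}
|h_\epsilon(E)|\le C(1+C|\epsilon|)^i|E|.
\end{equation}

We now approximate $\R_n^\Omega$ by Riemann sums whose nodes follow the motions. For each $Q\in\D_i([1,2])$ that meets $\Omega$, choose $a=a_Q\in Q$. For each $J\in\D_i(I_a)$, choose $x_J\in J$. Define $m_Q$ using $H_\epsilon$ and $m_J$ using $h_{a,\epsilon}$, and put
\[S_{n,i}(\epsilon):=\sum_{Q}\sum_Jm_Q(\epsilon)\,m_J(\epsilon)\;w\big(H_\epsilon(a),h_{a,\epsilon}(x_J),\epsilon\big)\;\phi\big(h_{a,\epsilon}(f_a^n(x_J))\big).\]

\begin{lemma}\label{lem:riemann}
Let $\Omega$ be tame. If $\epsilon_0$ is small enough, then for all $n\ge0$ and $i\ge1$:
\begin{enumerate}
\item[(a)] $\|S_{n,i}-\R_n^\Omega\|_0\le C7^n\theta^i$.
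\item[(b)] $\|S_{n,i}\|_k\le C_ki^{k/2}$.
\item[(c)] If $\phi$ and $w$ are real-analytic, then $S_{n,i}$ is holomorphic on $\disk(0,\epsilon_0)$, where it is bounded by $Ce^{Ci}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The point $f_a^n(x_J)$ does not depend on $\epsilon$. The arguments of $w$ and $\phi$ are therefore uniformly bounded holomorphic functions of $\epsilon$, within $C|\epsilon|$ of their values at $0$. So the product of these two factors has $C^k$ norm bounded independently of $n$, $i$, $Q$ and $J$. In the analytic case it is also holomorphic and bounded on a fixed disk. Lemma \ref{lem:variation} and the Leibniz rule give (b) and (c).

For (a), let $\epsilon$ be real. Let $\Omega^{(i)}$ be the union of the cells of $\D_i$ that meet $\Omega$. These sets decrease to $\Omega$. Up to finitely many points, $\Omega^{(i)}\setminus\Omega^{(i+1)}$ is a union of cells of $\D_{i+1}$, and by tameness its measure is at most $C2^{-\gamma i}$. If $\epsilon_0$ is small compared to $\gamma$, then \eqref{eq:image} and a summation give
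\[|H_\epsilon(\Omega^{(i)}\setminus\Omega)|\le C\theta^i.\]
As $G_n$ is uniformly bounded, we may replace $\Omega$ by $\Omega^{(i)}$ in \eqref{def:Rn}.

For $t\in H_\epsilon([1,2])$, the interval $I_{t,\epsilon}$ is invariant and contained in $[-3,3]$, where $|Df_{t,\epsilon}|\le7$. Its endpoints are smooth in $t$. So $(\phi\circ f_{t,\epsilon}^n)\,w$ is $C7^n$-Lipschitz in $x$, and $G_n$ is $C7^n$-Lipschitz in $t$. By the conjugacy relation, the sum over $J$ is a Riemann sum for $G_n(H_\epsilon(a),\epsilon)$, and the sum over $Q$ is a Riemann sum in $t$. Both have mesh at most $C(3/4)^i$, which proves (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
With $\theta$ as in Lemma \ref{lem:riemann}, fix an integer $L$ such that $7\theta^{L/2}\le1$. For $i\ge L(n+1)$, we have $\|S_{n,i+1}-S_{n,i}\|_0\le C\theta^{i/2}$. By Lemma \ref{lem:riemann}(b) and \eqref{eq:interp} with $m=2k$,
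\[\|S_{n,i+1}-S_{n,i}\|_k\le C_k\theta^{i/4}i^{k/2}.\]
Thus $S_{n,i}\to\R_n^\Omega$ in $C^k$ as $i\to\infty$, and
\[\|\R_n^\Omega\|_k\le\|S_{n,L(n+1)}\|_k+C_k\le C_k(n+1)^{k/2}.\qedhere\]
\end{proof}

\section{Tame sets of Collet--Eckmann parameters}

To let $n\to\infty$, we need parameter sets that are tame and on which convergence to equilibrium is uniform. Restricting to parameters with bounded constants gives uniformity, but tameness requires a quantitative exclusion argument.

An interval $Y=(-y,y)$ is \emph{nice} for $f_t$ if the orbit of $y$ never enters $Y$. Following Yoccoz \cite{Yoc}, we say that an open interval $Z$ is \emph{good of order $k\ge1$} if $f_t^k(Z)=Y$, $|Z|\le|Y|/1000$, and $f_t^k$ maps a neighbourhood of $Z$ diffeomorphically onto $3Y$. Let $\tau_t(x)\in\mathbb N\cup\{\infty\}$ be the least order of a good interval containing $x$.

For $t$ and $x\in I_t$, we write $x_j=f_t^j(x)$ and
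\[D_j=|Df_t^j(x)|,\quad A_n=\sum_{j<n}\frac{D_j}{|x_j|},\quad \ell_j=\log^+\frac{\delta}{|x_j|},\quad\Sigma_n^\delta=\sum_{j<n}\ell_j.\]
A star indicates that $x=t$ is the critical value.

\begin{theorem}\label{thm:tame}
Let $t_0\in(1,2)$ satisfy \eqref{CE} and \eqref{WR}. There are rational numbers $\alpha,\delta>0$ and a compact interval $U\subset(1,2)$ with rational endpoints such that
\[\Omega:=\{t\in U:\ \Sigma_n^{\delta*}\le\alpha n\ \text{ for all }n\ge1\}\]
contains $t_0$ and is tame. Moreover, for $t\in\Omega$ there are nice intervals $Y_t$, with $3Y_t\subset I_t$ and lengths bounded below, such that
\begin{equation}\label{eq:tail}
|\{x\in I_t:\tau_t(x)>n\}|\le C\theta^n,
\end{equation}
with $C$ and $\theta$ independent of $t$.
\end{theorem}

The proof combines the bound periods of Benedicks and Carleson \cite{BC}, the distortion boxes and essential depths of Tsujii \cite{Ts93} and of Gao and Shen \cite{GS}, and a porosity argument as in \cite{PR}.

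We first choose the constants. Take $\chi$ rational in Theorem \ref{thm:known}, and $\alpha=\chi/100$. For each $\delta\in(0,1)$ there is $\kappa_\delta>0$ such that
\begin{equation}\label{eq:expansion}
D_n\ge\kappa_\delta\exp(\chi n-\Sigma_n^\delta)
\end{equation}
for $t$ near $t_0$, $x\in I_t$ and $n\ge0$. Indeed, the continuous function $\log(2\max(|x|,\delta))$ equals $\log|Df_t(x)|+\log^+(\delta/|x|)$. By Theorem \ref{thm:known}(b), its integral against any invariant probability of $f_{t_0}$ exceeds $\chi$. So its Birkhoff average of some fixed length exceeds $\chi$ everywhere on $I_{t_0}$. This persists for nearby $t$, and implies \eqref{eq:expansion}.

By \eqref{WR}, there is $\delta_0\in(0,1)$ such that $\Sigma_n^{\delta_0*}\le\alpha n/8$ for all $n$ at $t=t_0$. We will choose a large integer $N$, then a small $\delta<\delta_0$, then an integer $T$ with
\[\min(\delta,\kappa_\delta)\ge e^{-\alpha T},\]
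and finally a small neighbourhood $U$ of $t_0$. Since $0$ is not periodic for $f_{t_0}$, we can arrange that for all $t\in U$:
\begin{itemize}
\item Theorem \ref{thm:known}(c) holds, and \eqref{eq:expansion} holds for both $\delta$ and $\delta_0$;
\item $\Sigma_n^{\delta_0*}\le\alpha n/4$ for $n\le T$;
\item two visits of an orbit to $(-\delta,\delta)$ are at least $N$ steps apart.
\end{itemize}
\emph{Up to the end of the proof of Proposition \ref{prop:LD}, the constants $C$ do not depend on $N$, $\delta$, $T$ or $U$.} We write $\Sigma_n=\Sigma_n^\delta$ and
\[\Omega_n=\{t\in U:\Sigma_m^*\le\alpha m\text{ for all }m\le n\}.\]
These sets are compact and contain $t_0$.

\begin{lemma}\label{lem:critical}
There is $N_1$, independent of $\delta$, such that for $t\in\Omega_n$,
\begin{align}
D_p^*&\ge C^{-1}e^{0.9\chi p}&&(p\le n),\label{eq:CEunif}\\
A_{p+1}^*&\le C(D_p^*)^{4/3}&&(p<n),\label{eq:Aunif}\\
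\Big|\sum_{i\le p}1/Df_t^i(t)\Big|&\ge C^{-1}&&(N_1\le p\le n).\label{eq:transv}
\end{align}
\end{lemma}

\begin{proof}
We use the threshold $\delta_0$ up to time $T$, and the threshold $\delta$ afterwards. By \eqref{eq:expansion} and the choice of $T$, this gives
\[D_p^*\ge C^{-1}e^{\chi(p-i)-2\alpha p}D_i^*\quad(i\le p\le n),\qquad|x_i^*|\ge C^{-1}e^{-2\alpha i}\quad(i<n).\]
Taking $i=0$ yields \eqref{eq:CEunif}. Summing over $i\le p$ yields $A^*_{p+1}\le Ce^{4\alpha p}D_p^*$, hence \eqref{eq:Aunif}.

By \eqref{eq:CEunif}, the terms with $i>N_1$ contribute at most $Ce^{-0.9\chi N_1}$ to the sum in \eqref{eq:transv}, both at $t$ and at $t_0$. The other terms are continuous in $t$. So Theorem \ref{thm:known}(a) gives \eqref{eq:transv}, if $N_1$ is large and $U$ is small.
\end{proof}

\begin{lemma}\label{lem:box}
There is $\rho\in(0,1/8)$, independent of $\delta$, such that:
\begin{enumerate}
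\item[(a)] If $|y-x|A_j\le\rho$, then $\frac12\le Df_t^i(y)/Df_t^i(x)\le2$ for $i\le j$, and $|f_t^i(y)|\ge|x_i|/2$ for $i<j$.
\item[(b)] If $t\in\Omega_n$, $N_1\le j\le n$ and $|s-t|A_j^*\le\rho$, then $|\frac{d}{ds}f_s^j(s)|\ge C^{-1}D_j^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), put $\xi_k(u)=f_t^k(u)$ and $W=1$. In case (b), put $x=t$ and $\xi_k(u)=f_u^k(u)$, and let $W\ge1$ be the uniform bound for $\sum_{i\le n}1/D_i^*$ given by \eqref{eq:CEunif}. Let $u$ range over $|u-x|\le\Delta:=\rho/A_j$. The derivative $\xi_k'(u)$ is the product $\prod_{l<k}(-2\xi_l(u))$ in case (a), and the sum over $i\le k$ of the products $\prod_{i\le l<k}(-2\xi_l(u))$ in case (b).

Let $k\le j$, and suppose that $|\xi_l(u)-x_l|\le2WD_l\Delta$ for all $l<k$ and all such $u$. Then $\sum_{l<k}|\xi_l(u)/x_l-1|\le2W\rho$. If $8W\rho<1$, each of the above products differs from its value at $u=x$ by a factor in $[1-4W\rho,1+4W\rho]$. Therefore
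\[|\xi_k'(u)-\xi_k'(x)|\le4W^2\rho D_k,\qquad|\xi_k'(u)|\le2WD_k.\]
The second bound continues the induction, and (a) follows. In case (b), $|\xi_j'(t)|\ge C^{-1}D_j^*$ by \eqref{eq:transv}, and the first bound concludes if $\rho$ is small.
\end{proof}

The next estimate is proved simultaneously in parameter space and in phase space.

\begin{proposition}\label{prop:LD}
If $N$ is large and $\delta$, $U$ are small, then for $n\ge N$ and $t\in\Omega$,
\[|\Omega_{n-1}\setminus\Omega_n|\le Ce^{-\alpha n/32},\qquad|\{x\in I_t:\Sigma_n>\alpha n\}|\le Ce^{-\alpha n/32}.\]
\end{proposition}

\begin{proof}
Consider an orbit $x_0,\dots,x_{n-1}$, where either $t\in\Omega_{n-1}$ and $x=t$, or $t\in\Omega$ and $x\in I_t$. Discarding a finite set, we assume that it avoids $0$. A \emph{return} is a time $j<n$ with $|x_j|<\delta$. There are at most $m:=2n/N$ returns.

The first return is called \emph{free}. Given a free return $j$, let $p$ be the largest integer $\le n-1-j$ such that $x_j^2A_p^*\le\rho$. The times $j+1,\dots,j+p$ form its \emph{bound period}, and the first return after them is the next free return. Since $|x_{j+1}-t|=x_j^2$, Lemma \ref{lem:box}(a) compares the orbit of $x_{j+1}$ with that of $t$ during $p$ steps.

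\smallskip
\emph{Step 1: bound returns.} For $i<p$, we have $|x_{j+1+i}|\ge|x_i^*|/2$. So the sum of the depths $\ell$ over the bound period is at most $\Sigma_p^*$ plus the number of returns in that period.

If $p\le T$, then $\Sigma_p^*\le\alpha p/4$. Suppose that $p>T$, so that $p>\frac{100}{\chi}\log\frac1\delta$. By \eqref{eq:CEunif} and $A_p^*\ge D^*_{p-1}/2$, for small $\delta$ we have
\[p\le\frac3\chi\log\frac1{|x_j|}=\frac3\chi\Big(\ell_j+\log\frac1\delta\Big).\]
Hence $p\le4\ell_j/\chi$, and $\Sigma_p^*\le\alpha p\le\ell_j$. The bound periods being disjoint, we obtain
\begin{equation}\label{eq:step1}
\Sigma_n\le2\sum_{j\text{ free}}\ell_j+\frac{\alpha n}4+m.
\end{equation}

\smallskip
\emph{Step 2: free returns.} For a free return $j$, set
\[B_j=A_j+\frac{D_j}\delta,\quad a_j=\log\frac{\delta B_j}{D_j}\ge0,\quad e_j=(\ell_j-a_j)^+=\log^+\frac{D_j}{|x_j|B_j}.\]
At the first return, $a_j\le C$ by Theorem \ref{thm:known}(c).

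Let $j<j'$ be consecutive free returns, and $q=j+p+1$. Then $x_j^2A^*_{p+1}>\rho$, so that $D_p^*\ge C^{-1}|x_j|^{-3/2}$ by \eqref{eq:Aunif}. Using Theorem \ref{thm:known}(c) between the times $q$ and $j'$, we get
\[D_{j'}\ge C_0D_q\ge C_0|x_j|D_p^*D_j\ge C^{-1}e^{\ell_j/2}D_j.\]
The bound period contributes at most $8|x_j|D_jA_p^*\le D_j/|x_j|$ to $A_{j'}$. By Theorem \ref{thm:known}(c), the times $q\le i<j'$ contribute at most $CD_{j'}/\delta$. Thus
\[B_{j'}\le B_j+2e^{\ell_j}D_j/\delta+CD_{j'}/\delta.\]
Dividing by $D_{j'}/\delta$ gives
\[a_{j'}\le C+\max(a_j,\ell_j)-\ell_j/2=C+a_j+e_j-\ell_j/2.\]
We sum these inequalities, and use $\ell_j\le a_j+e_j$ at the last free return. The result is
\begin{equation}\label{eq:step2}
\sum_{j\text{ free}}\ell_j\le2\sum_{j\text{ free}}e_j+Cm.
\end{equation}

Let $s_0$ be a large integer, independent of $\delta$, to be fixed below. Let $j_1<\dots<j_r$ be the free returns with $e_j\ge s_0$, and put $s_i=\lfloor e_{j_i}\rfloor$. If $N$ is large in terms of $s_0$, then \eqref{eq:step1} and \eqref{eq:step2} give $\Sigma_n\le4\sum s_i+\alpha n/2$. Consequently,
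\begin{equation}\label{eq:deep}
\Sigma_n>\alpha n\quad\Longrightarrow\quad\sum_is_i>\alpha n/8.
\end{equation}

\smallskip
\emph{Step 3: measure estimate.} Let $u$ be the variable ($t$ or $x$), and $\xi_j(u)=x_j$. Fix the data $(j_i,s_i)_{i\le r}$, and let $E$ be the set of $u$ having these data. For $u\in E$, let $\Delta_i(u)=\rho/B_{j_i}$. Let $V_i$ be the union over $u\in E$ of the open intervals with centre $u$ and radius $\Delta_i(u)$. Put $V_{r+1}=E$.

On the interval of radius $\Delta_i(u)$ around $u$, Lemma \ref{lem:box} gives $|\xi_{j_i}'|\ge C^{-1}D_{j_i}$. (In parameter space, $j_i\ge N-1\ge N_1$.) Also, $|x_{j_i}|/D_{j_i}\le e^{-s_i}\Delta_i(u)/\rho$. So, if $s_0$ is large, $\xi_{j_i}$ has a zero $\zeta(u)$ with
\[|\zeta(u)-u|\le Ce^{-s_i}\Delta_i(u)\le\Delta_i(u)/2.\]
For $i<r$, we have $B_{j_{i+1}}\ge D_{j_i}/|x_{j_i}|$, and so $\Delta_{i+1}(u)\le e^{-s_i}\Delta_i(u)$.

For each zero $\zeta$ obtained in this way, let $\Delta(\zeta)$ be the supremum of $\Delta_i(u)$ over the $u$ with $\zeta(u)=\zeta$. The open interval of radius $\Delta(\zeta)/2$ around $\zeta$ lies in $V_i$ and contains no other zero of $\xi_{j_i}$. The intervals of radius $\Delta(\zeta)/4$ are therefore disjoint. On the other hand, those of radius $Ce^{-s_i}\Delta(\zeta)$ cover $V_{i+1}$. Hence $|V_{i+1}|\le C_1e^{-s_i}|V_i|$ for a constant $C_1$, and
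\[|E|\le C\prod_{i\le r}C_1e^{-s_i}.\]

Fix $s_0$ so large that also $\sum_{s\ge s_0}C_1e^{-s/2}\le1$. For given times $j_i$, the sum of these bounds over all $(s_i)$ with $\sum s_i>\alpha n/8$ is at most $Ce^{-\alpha n/16}$. The times are $N$-separated, so there are at most $(N+1)^{2n/N}$ choices for them. This number is at most $e^{\alpha n/32}$ when $N$ is large, and \eqref{eq:deep} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tame}]
From now on, constants may depend on $\delta$. Shrinking $U$ affects none of the previous estimates, and we may take $\delta$ and the endpoints of $U$ rational.

The function $t\mapsto x_j^*$ is a polynomial of degree $2^j$. The solutions of $|x_j^*|=\delta$, $j<n$, cut $U$ into at most $C2^n$ intervals. On each of them, $\Omega_n$ is defined by $n$ polynomial inequalities of degree at most $2^{n+1}$. So $\Omega_n$ has at most $C5^n$ components. By Proposition \ref{prop:LD},
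\[|\{t:0<\operatorname{dist}(t,\Omega)\le r\}|\le C5^nr+|\Omega_n\setminus\Omega|\le C5^nr+Ce^{-\alpha n/32}.\]
Choosing $n$ with $25^{-n}$ comparable to $r$ shows that $\Omega$ is tame.

We turn to \eqref{eq:tail}. Let $t\in\Omega$, and let $x$ satisfy $\Sigma_n\le\alpha n$. The sequence $2\alpha m-\Sigma_m$ starts at $0$, increases by at most $2\alpha$ at each step, and is at least $\alpha n$ at $m=n$. So there are at least $n/2$ \emph{record times} $m\in[1,n]$, at which $\Sigma_m-\Sigma_i\le2\alpha(m-i)$ for all $i<m$. At a record time, \eqref{eq:expansion} gives
\begin{equation}\label{eq:record}
D_m\ge\kappa_\delta e^{(\chi-2\alpha)(m-i)}D_i,\qquad|x_i|\ge\delta e^{-2\alpha(m-i)}\qquad(i<m).
\end{equation}
Therefore $A_m\le\rho D_m/r_2$, where $r_2>0$ depends only on $\rho$, $\chi$, $\delta$ and $\kappa_\delta$. For $m$ larger than a constant, let $Q\ni x$ be a dyadic cell of $I_t$ with $r_2/2<|Q|D_m\le r_2$. By Lemma \ref{lem:box}(a), $f_t^m$ maps $Q$ diffeomorphically, with distortion at most $4$, onto an interval of length at least $r_2/4$.

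The map $f_{t_0}$ has no wandering intervals, and all its cycles are repelling. Thus preimages of $0$ are dense in $I_{t_0}$, and periodic points accumulate at $0$ (see \cite{dMvS}). Fix a finite set of preimages of $0$, of orders at most $k_0$, which is $r_2/20$-dense in $I_{t_0}$. Take a cycle passing very close to $0$, and let $y_t$ be the modulus of the point closest to $0$ in its continuation. Then $Y_t=(-y_t,y_t)$ is nice. If the cycle is close enough to $0$ and $U$ is small, every subinterval of $I_t$ of length $r_2/4$ contains an interval mapped diffeomorphically onto $3Y_t$ by some $f_t^k$ with $k\le k_0$.

It follows that, for $m$ larger than a constant, $Q$ contains a good interval of order at most $n+k_0$ and of length at least $C^{-1}|Q|$. Put $F=\{\tau_t>n+k_0\}$. For a suitable constant $b$, the cell $Q$ is then \emph{porous}, meaning that one of its $2^b$ descendants $b$ generations below is disjoint from $F$. By \eqref{eq:record}, each generation arises from a bounded number of record times. So $x$ belongs to porous cells of at least $n/C-C$ different generations.

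For some residue class modulo $b$, at least $n':=(n/C-C)/b$ of these generations lie in that class. Fix the class, and reveal the cells containing a uniformly distributed point $b$ generations at a time. At each porous cell, the conditional probability of passing to a cell disjoint from $F$ is at least $2^{-b}$. Hence
\[|F\cap\{\Sigma_n\le\alpha n\}|\le b\,|I_t|\,(1-2^{-b})^{n'}.\]
Together with Proposition \ref{prop:LD}, this gives \eqref{eq:tail}.
\end{proof}

\section{The averaged response and its susceptibility function}

We can now state and prove our main result.

\begin{theorem}\label{thm:main}
For every $\vartheta>0$, there is a compact set $\Omega\subset[1,2]$ with $|\Omega|>1-\vartheta$ and the following property. For all $X$, $\phi$ and $w$ as in the Introduction, there is $\epsilon_0>0$ such that:
\begin{enumerate}
\item[(a)] For real $|\epsilon|\le\epsilon_0$ and $t\in\Omega_\epsilon$, the map $f_{t,\epsilon}$ has a unique physical measure.
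\item[(b)] The averaged response $\R^\Omega$ is $C^\infty$ on $(-\epsilon_0,\epsilon_0)$. It is real-analytic if $\phi$ and $w$ are.
\item[(c)] The function $\Psi^\Omega$ is holomorphic in the unit disk, extends holomorphically to a neighbourhood of $1$, and satisfies the linear response formula
\[(\R^\Omega)'(0)=\Psi^\Omega(1).\]
\end{enumerate}
\end{theorem}

The remaining ingredient is convergence to equilibrium for the \emph{perturbed} maps. We obtain it by carrying \eqref{eq:tail} along the conjugacies, and then using operator renewal theory as in \cite{Sar}.

\begin{lemma}\label{lem:convergence}
Let $\Omega$ be a set given by Theorem \ref{thm:tame}, or a compact interval of regular parameters. There is $\epsilon_0>0$ such that, for real $|\epsilon|\le\epsilon_0$ and $t\in\Omega_\epsilon$, the map $f_{t,\epsilon}$ has a unique physical measure, and the Euler means of $G_n$ satisfy
\[|\tilde G_n(t,\epsilon)-\bar w(t,\epsilon)R_\phi(t,\epsilon)|\le C\theta^n,\]
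with $C$ and $\theta$ independent of $t$ and $\epsilon$.
\end{lemma}

\begin{proof}
In the regular case, the attracting cycle persists. By Ma\~n\'e's theorem \cite{dMvS}, the measure of the set of points that have not entered a fixed small neighbourhood of it by time $n$ is exponentially small, uniformly in $(t,\epsilon)$. Hence $G_n$ is exponentially close to a periodic sequence with mean $\bar wR_\phi$, and the claim follows.

In the other case, let $t=H_\epsilon(a)$ with $a\in\Omega$. Write $g=f_{t,\epsilon}$, $h=h_{a,\epsilon}$ and $I=I_{t,\epsilon}$. Since $Y_a$ is nice, a good interval that meets $Y_a$, or that meets a good interval of lower or equal order, is contained in it. So the maximal good intervals are disjoint, and by \eqref{eq:tail} they partition both $I_a$ and $Y_a$ up to null sets.

There are at most $2^k$ good intervals of order $k$. Thus $\{\tau_a>n\}$ has at most $C2^n$ components, and it is covered by cells of $\D_{2n}(I_a)$ of total length at most $C\theta^n$. Put $\tau=\tau_a\circ h^{-1}$. If $\epsilon_0$ is small, \eqref{eq:image} gives
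\begin{equation}\label{eq:tail2}
|\{x\in I:\tau(x)>n\}|\le C\theta^n.
\end{equation}

Let $Y=h(Y_a)$, and let $Z$ run over the images under $h$ of the maximal good intervals. The map $g^{\tau(Z)}$ sends a neighbourhood of $Z$ diffeomorphically onto $h(3Y_a)$. Denote by $v_Z:Y\to Z$ its inverse. As $h$ is within $C|\epsilon|$ of the identity, we may assume that $|Z|\le|Y|/500$, and that $h(3Y_a)$ contains the interval concentric with $Y$ and twice as long. The Koebe principle for negative Schwarzian derivative gives $|v_Z''/v_Z'|\le4/|Y|$, and hence $|v_Z'|\le1/2$.

So $g^\tau:Y\to Y$ is a full-branched expanding map with uniform expansion and distortion constants. It has an ergodic invariant probability $\nu$ equivalent to Lebesgue measure. Its transfer operator has a spectral gap on Lipschitz functions, with uniform constants (see e.g.\ \cite[\S2.1]{KKM}). Since $\tau$ is integrable and almost every orbit reaches $Y$, the map $g$ has a unique physical measure $\mu_{t,\epsilon}$, obtained by spreading $\nu$ along orbits.

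For Lipschitz $\psi$, define
\begin{gather*}
P_z\psi=\sum_{Z\subset Y}z^{\tau(Z)}|v_Z'|\,\psi\circ v_Z,\qquad\hat P_z\psi=\sum_{Z\subset I}z^{\tau(Z)}|v_Z'|\,\psi\circ v_Z,\\
\Phi_z(x)=\sum_{n<\tau(x)}z^n\phi(g^n(x)).
\end{gather*}
The term indexed by $Z$ has operator norm at most $C|z|^{\tau(Z)}|Z|$. By \eqref{eq:tail2}, the operators $P_z$, $\hat P_z$ and the function $\Phi_z\in L^1(I)$ are holomorphic in $z$ and uniformly bounded on a fixed disk of radius greater than one. Cutting orbits at the successive iterates of $g^\tau$, we get, for $|z|<1$,
\[\sum_{n\ge0}z^nG_n(t,\epsilon)=\int_I\Phi_z\,w\,dx+\int_Y\Phi_z\,(1-P_z)^{-1}\hat P_zw\,dx.\]

By analytic perturbation theory, on a fixed disk $\disk(1,r)$ the operator $P_z$ has a simple eigenvalue $\lambda(z)$ near $1$, and the rest of the resolvent $(1-P_z)^{-1}$ is uniformly bounded. Here $\lambda(1)=1$, $\lambda'(1)=\int\tau\,d\nu\ge1$ and $|\lambda''|\le C$. After reducing $r$, we have $|1-\lambda(z)|\ge|1-z|/2$ on this disk. Therefore $(1-z)\sum z^nG_n$ extends to a uniformly bounded holomorphic function on $\disk(1,r)$. Its value at $1$ is
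\[\frac{\int\Phi_1\,d\nu}{\int\tau\,d\nu}\int_Iw\,dx=R_\phi(t,\epsilon)\,\bar w(t,\epsilon).\]
Lemma \ref{lem:euler}(a) concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The sets in Theorem \ref{thm:tame} are specified by rational data, so there are countably many of them. By Theorem \ref{thm:known}, together with countably many compact intervals of regular parameters, they cover almost all of $[1,2]$. Let $\Omega$ be a finite union of these sets with $|\Omega|>1-\vartheta$. It is tame, and it does not depend on $X$, $\phi$ or $w$.

Lemma \ref{lem:convergence} gives (a). Integrating its estimate over $\Omega_\epsilon$ gives
\begin{equation}\label{eq:C0}
\|\tilde\R^\Omega_n-\R^\Omega\|_0\le C\theta^n.
\end{equation}
By Theorem \ref{thm:finite}, $\|\tilde\R_n^\Omega\|_k\le C_k(n+1)^{k/2}$ for all $k$. Applying \eqref{eq:interp} to $\tilde\R^\Omega_{n+1}-\tilde\R^\Omega_n$, we see that the convergence in \eqref{eq:C0} is exponentially fast in every $C^k$ norm. So $\R^\Omega$ is $C^\infty$. In particular, the Euler means of $(\R_n^\Omega)'(0)$ converge exponentially fast to $(\R^\Omega)'(0)$, and (c) follows from Theorem \ref{thm:finite} and Lemma \ref{lem:euler}(b).

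Suppose now that $\phi$ and $w$ are real-analytic. With $L$ as in the proof of Theorem \ref{thm:finite}, put
\[T_n=2^{-n}\sum_{k=0}^n\binom nk S_{k,L(n+1)}.\]
By Lemma \ref{lem:riemann} and \eqref{eq:C0}, $T_n$ is holomorphic and bounded by $Ce^{Cn}$ on $\disk(0,\epsilon_0)$, and $|T_n-\R^\Omega|\le C\theta^n$ on the real diameter. Let $\omega(\epsilon)$ be the harmonic measure of this diameter, seen from $\epsilon$ in the upper or lower half-disk. The two-constants theorem gives
\[|T_{n+1}(\epsilon)-T_n(\epsilon)|\le C\theta^{n\omega(\epsilon)}e^{Cn(1-\omega(\epsilon))}.\]
Since $\omega(\epsilon)\to1$ as $\epsilon$ approaches a point of the open diameter, $(T_n)$ converges locally uniformly on a complex neighbourhood of $(-\epsilon_0,\epsilon_0)$. Its limit is a holomorphic extension of $\R^\Omega$, which completes the proof of (b).
\end{proof}

\begin{remark}
Taking $\phi=1$ and $\bar w=1$ shows that the Lebesgue measure of $\Omega_\epsilon$ is a real-analytic function of $\epsilon$. In particular, it remains greater than $1-\vartheta$ for small $\epsilon$.
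\end{remark}

\begin{remark}\label{rem:rate}
Suppose that, for $\Omega=[1,2]$, the Ces\`aro or Euler means of $\R_n^\Omega$ converge to $\R^\Omega$ at a rate $n^{-b}$, uniformly for small real $\epsilon$. Apply Theorem \ref{thm:finite} and \eqref{eq:interp}, with $m$ large, to the difference of the means at times $2^{j+1}$ and $2^j$. Summing over $j$ shows that $\R^{[1,2]}$ is $C^k$ for every integer $k<2b$. Linear response for the whole population would thus follow from any rate $b>1/2$.
\end{remark}

\end{document}
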